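\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{claimx}{Claim}
\renewenvironment{proof}{\par\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\par\medskip}
\title{Strip Planarity Testing in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given an $n$-vertex graph $G(V,E)$ and a function $\gamma:V\rightarrow\{1,\dots,k\}$, the {\em strip planarity testing} problem asks for a planar drawing of $G$ with $y$-monotone edges in which $\gamma(u)<\gamma(v)$ implies $y(u)<y(v)$. We solve the problem in optimal $O(n)$ time. No embedding has to be prescribed, and edges may span any number of strips. The best previous bound was $O(nk\log n)$, or $O(n\log n)$ if no edge skips a strip.
\end{abstract}

\section{Introduction}\label{se:introduction}

Hopcroft and Tarjan~\cite{ht} showed that planarity can be tested in linear time, and this bound is the benchmark for every problem that asks for a planar drawing with additional constraints. It has been attained, for example, for level planarity~\cite{jlm}, for partially embedded planarity~\cite{pep}, and for clustered planarity with connected clusters~\cite{cdfpp,dahlhaus}.

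In this paper we attain it for {\em strip planarity}. An instance consists of an $n$-vertex graph $G(V,E)$ and a function $\gamma:V\rightarrow\{1,\dots,k\}$. It is {\em strip planar} if $G$ has a planar drawing with $y$-monotone edges in which $y(u)<y(v)$ whenever $\gamma(u)<\gamma(v)$. It is {\em proper} if $|\gamma(u)-\gamma(v)|\leq 1$ for every edge $(u,v)$. Angelini, Da Lozzo, Di Battista, and Frati~\cite{addf} introduced the problem, solved it in polynomial time for graphs with a prescribed embedding, and asked about the general case. We review what has been proved since, and what we borrow, in connection with three other problems.

{\bf Strip planarity and weak embeddings.} A map of a graph into a surface is a {\em weak embedding} if arbitrarily small perturbations turn it into an embedding. Strip planarity is the case in which the image is a path. Fulek~\cite{fulek} characterized the plane embeddings that admit a strip planar drawing, and gave a cubic algorithm for trees; his characterization is our starting point. Fulek and Kyn\v{c}l~\cite{fk} recognized weak embeddings in polynomial time, which answers the question of~\cite{addf}. The fastest known algorithm is due to Akitaya, Fulek, and T\'oth~\cite{aft}. It takes $O(n\log n)$ time on proper instances. Other instances must first be subdivided, which gives $O(nk\log n)$ time, hence $O(n^2\log n)$ in the worst case.

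{\bf Strip planarity and level planarity.} In a {\em level planar} drawing each strip degenerates to a line. J\"unger, Leipert, and Mutzel~\cite{jlm} test level planarity in linear time. They sweep the levels and keep, for each component of the swept part, a PQ-tree~\cite{bl} annotated with the depths of the cavities between consecutive edges. It was observed in~\cite{addf} that PQ-trees do not seem to suffice for strips, where two parts that reach the same strip can be nested either way. We show that the sweep can nevertheless be carried out, with circular orders as in PC-trees~\cite{hm}, provided that the vertices of a strip are added together. The rule by which we build our trees is akin to the splits and contractions that Br\"uckner and Rutter~\cite{br} use to represent the level planar embeddings of a biconnected single-source graph. Our use of demands for cut vertices also appears in their work.

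{\bf Strip planarity and clustered planarity.} Strip planarity reduces to {\em clustered planarity}~\cite{addf,fulek}, which is now known to be solvable in polynomial~\cite{ft} and even quadratic~\cite{bfr} time. A single step of our sweep is essentially a clustered planarity problem with connected clusters. The linear-time algorithms for that case~\cite{cdfpp,dahlhaus} take the cluster hierarchy as input, and computing it would require sorting in every step. We therefore give a variant of the SPQR-tree algorithm of Cortese et al.~\cite{cdfpp} that sorts very little.

We prove that strip planarity can be tested in $O(n)$ time on all instances (Theorem~\ref{th:main}). The same bound holds for connected graphs with a prescribed embedding (Corollary~\ref{co:fixed}). The algorithm replaces each component below the sweep line with a labeled tree, its {\em summary}. To add a strip, it cuts out the parts of the summaries that have to change, finds one admissible embedding of these parts, and derives the new summary from that embedding.

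Section~\ref{se:preliminaries} turns the problem into a combinatorial one and introduces summaries. Section~\ref{se:algorithm} contains the algorithm, and Section~\ref{se:conclusions} lists open problems.

\section{Preliminaries}\label{se:preliminaries}

We call $\gamma(v)$ the {\em level} of $v$. We assume that no strip is empty and that $G$ is simple and planar. We also assume that $G$ is connected, as components can be drawn side by side. The {\em bottom} of a path or cycle is its lowest level. A vertex is {\em lower than} a cycle if its level is smaller than the bottom of the cycle.

We work on a word RAM and use the following linear-time tools: planarity testing~\cite{ht}, block-cut trees and SPQR-trees~\cite{dt,gm}, minimum and maximum spanning trees of planar graphs~\cite{ct}, and union-find when the unions follow the edges of a tree known in advance~\cite{gt}.

An {\em open graph} $H$ is a connected multigraph that may have {\em stubs}, that is, edges with only one end. We obtain $H^+$ by ending all the stubs at a new vertex $t$ of level $\infty$. A {\em corner} is the angle between two consecutive edges at a vertex; it {\em flanks} these edges. There are two kinds of vertices. A {\em free} vertex has a level, which is also the level of its corners. At a {\em rigid} vertex the circular order of the edges is prescribed up to reversal and each corner has its own level; the least of these is the level of the vertex. We denote by $\delta(H)$ the lowest level in $H$.

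An {\em embedding} of $H$ is an embedding of $H^+$ in the sphere that respects the prescribed orders. The faces incident to $t$ are the {\em gaps}. The {\em depth} of a gap is the lowest level of its corners. The {\em profile} of the embedding is the circular sequence of the stubs and of the depths of the gaps between them. For a number $a$, let $N_a$ be the bipartite graph that joins a vertex to a face for each corner of level at most $a$, and has no isolated nodes.

\begin{definition}\label{de:drained}
An embedding of $H$ is {\em drained} if $N_a$ is connected for every $a$ and, in case $H$ has stubs, some gap has depth $\delta(H)$.
\end{definition}

A rigid vertex can be expanded into a wheel, inside which nothing else is embedded. The rim alternates between a {\em port} of level $\infty$ for each edge and a vertex for each corner, with the level of that corner. The hub has the level of the rigid vertex. This preserves profiles and being drained. Statements on the paths, cycles, and blocks of an open graph refer to the expanded graph. By planar duality, an embedding is drained if and only if:
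\begin{description}
\item[(D1)] no cycle of $H^+$ separates two vertices that are both lower than it; and
\item[(D2)] no cycle of $H$ separates $t$ from a vertex that is lower than it.
\end{description}

An {\em $h$-component} is a component of the subgraph of $G$ induced by the levels $1,\dots,h$. We regard it as an open graph with free vertices, whose stubs are the edges to higher levels.

\begin{definition}
An embedding of an $h$-component $C$ is {\em good} if, for each $h'\leq h$ and each $h'$-component $C'\subseteq C$, all the stubs of $C'$ lie in one face of $C'$ and the induced embedding of $C'$ is drained. The set of the profiles of the good embeddings of $C$ is denoted by $\Pi(C)$.
\end{definition}

Fulek~\cite[Sect.~3]{fulek} proved that a connected proper instance has a strip planar drawing with a given plane embedding if and only if this embedding contains neither of the following:
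\begin{itemize}
\item[(a)] a cycle that encloses a vertex lower or higher than all the vertices of the cycle;
\item[(b)] a path with both ends at level $i$ and a path with both ends at level $j>i$, whose inner vertices all have levels strictly between $i$ and $j$, and which intersect in a single subpath and cross along it.
\end{itemize}
We use this theorem in the following form.

\begin{lemma}\label{le:good}
A plane embedding of $G$ admits a strip planar drawing if and only if it is good and its outer face is incident to vertices of levels $1$ and $k$. Every good embedding of $G$ has such a face.
\end{lemma}
\begin{proof}
Take a strip planar drawing and an $h$-component. Cut the stubs at a horizontal line just above strip $h$, and join them to a point $t$ above the line. A vertex lower than a cycle lies in the unbounded side of that cycle, and so does $t$ if the cycle avoids it. This gives (D1) and (D2). The bottommost and topmost vertices lie on the outer face.

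Conversely, take a good embedding with such an outer face. Subdividing the edges at the levels they skip affects neither goodness nor strip planarity, so assume that the instance is proper. A cycle enclosing a lower vertex would separate it from a vertex of level $1$, against (D1). If a cycle with highest level $h$ enclosed a higher vertex, then its $h$-component would have stubs on both sides of it. In case (b), the second path yields a cycle through $t$ for its $(j-1)$-component. This cycle separates the ends of the first path, against (D1). Hence Fulek's theorem applies.

For the last statement, let $k\geq 2$ and take a $(k-1)$-component with a vertex of level~$1$. It has a gap of depth $1$, whose boundary extends to that of a face of $G$ reaching level~$k$.
\end{proof}

We now introduce the trees that represent the sets $\Pi(C)$. For an edge $e$ of an open graph that is a tree, let $\nu(e)$ be the highest level of a corner flanking $e$. Here and below, stubs count as edges; one of their two sides is empty.

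\begin{definition}
A {\em summary} is an open graph $F$ that is a tree, has at most one vertex of degree $1$ (a free vertex called the {\em spike}), and has the following property.
\begin{description}
\item[(S)] Every edge $e$ has a side, called {\em high}, with no corner of level less than $\nu(e)$.
\end{description}
A summary {\em represents} the set of the profiles of its embeddings. Its {\em floor} consists of the vertices of level $\delta(F)$.
\end{definition}

\begin{lemma}\label{le:summary}
The floor of a summary $F$ is a subtree, whose edges have $\nu=\delta(F)$. For any other vertex $x$, let the {\em down edge} of $x$ be the first edge $e$ on the path from $x$ to the floor. Then $x$ is on the high side of $e$, and $\nu(e)$ is the level of $x$. Every embedding of $F$ is drained.
\end{lemma}
\begin{proof}
By (S), an edge with floor vertices on both sides has $\nu=\delta(F)$, so its ends are on the floor. The down edge $e$ of $x$ has $\nu(e)>\delta(F)$. Hence its high side is that of $x$, and $\nu(e)$ is the level of $x$. Thus, a corner of level at most $a$ is joined in $N_a$ to the floor through the corners flanking the down edges, and the floor is connected in $N_a$ in the same way. Finally, every face is a gap.
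\end{proof}

\begin{lemma}\label{le:replace}
Let $C$ be a connected subgraph of an embedded open graph $H$. Suppose that the edges leaving $C$ lie in one face of $C$, and that $C$ is drained when they are taken as stubs. Replacing $C$ with a drained embedded open graph with the same profile changes neither the profile of $H$ nor whether $H$ is drained.
\end{lemma}
\begin{proof}
The corners of $C$ of level at most $a$ are connected in $N_a$, through $C$ alone, to each other, to the gaps of $C$ of depth at most $a$, and to no other gap of $C$. Hence $C$ acts on $N_a$, and on the gaps of $H$, as a single vertex whose corners have the depths of the gaps of $C$ as their levels.
\end{proof}

\section{How To Test Strip Planarity in Linear Time}\label{se:algorithm}

In this section we compute, for $h=1,\dots,k-1$, a summary representing $\Pi(C)$ for each $h$-component $C$. We then decide whether $G$ has a good embedding.

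\subsection{From an Open Graph to a Drained Embedding}\label{subse:embed}

We first show how to find a single drained embedding.

\begin{lemma}\label{le:embed}
There is an algorithm that constructs a drained embedding of an open graph $H$, or reports that none exists. It runs in linear time, except that it sorts the children of each P-node of some SPQR-trees by keys that are computed beforehand.
\end{lemma}

Expand the rigid vertices. Subdivide each spoke that ends at a port with a vertex of level $\infty$, and join this vertex to the two rim neighbors of the port. The wheel remains triconnected. An inner face of it contains at most one port, so an edge that is embedded in such a face is a bridge of $H^+$. Moreover, a face at a port has a single vertex of finite level, which lies on the rim. Hence the part behind the bridge can be moved out of the wheel, and a drained embedding stays drained. We may thus assume that all the vertices are free, and that $H^+$ is planar. If $H$ has no stub, let $t$ be a lowest vertex.

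We look for a plane embedding of $H^+$ with $t$ on the outer face. The {\em value} of the outer face is $-\infty$. The value of another face is the least $a$ such that $N_a$ joins it to the outer face. We need every vertex to be incident to a face whose value is at most its level.

Root the block-cut tree at $t$. Let $B$ be a block and $q$ its vertex closest to $t$. The {\em demand} of a vertex $v\neq q$ of $B$ is the lowest level among $v$ and the blocks below $v$. It is {\em met} if $v$ is incident to a face of $B$ whose value is at most this demand. Each block has to be embedded with $q$ on the outer face and with all the demands met. This is necessary, as the lowest vertex below $v$ lies in a face incident to $v$. It is sufficient, as all the blocks below $v$ can be placed in the face that meets the demand.

Let $B$ contain a cycle, and let $\ell$ be its lowest level. Its inner faces have value at least $\ell$. If some vertices have demands below $\ell$, then they must lie on the outer face, and we join them and $q$ to a new vertex $s$ of level $-\infty$. Otherwise, we choose a vertex $s$ of level $\ell$, change its level to $-\infty$, and give $q$ the demand $\ell$; a face meeting this demand will serve as the outer face. In both cases, it remains to meet the demands in a biconnected graph in which the faces at $s$ have value $-\infty$.

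Root the SPQR-tree of this graph at an edge incident to $s$, and let $X$ be the pertinent graph of a node. Let $\lambda(X)$ be the least demand of a vertex of $X$ other than its poles. Let $d(X)$ be the largest bottom of a path between the poles in $X$. By duality, $N_a$ joins the faces to the left and to the right of $X$ through $X$ if and only if $a\geq d(X)$. Hence the values of these two faces do not depend on the embedding of $X$.

Given numbers $x$ and $y$, assign to each face of $X$ the least $a$ such that $N_a$ joins it, within $X$, to the left face with $a\geq x$ or to the right face with $a\geq y$. If $x$ and $y$ are the values of the left and right faces, then the assigned numbers are the true values. An embedding of $X$ {\em accepts} $(x,y)$ if these numbers meet the demands of the vertices other than the poles. Let $y(X)$ be the largest $y$ such that some embedding accepts $(-\infty,y)$. If there is no such $y$, we reject.

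\begin{claimx}\label{cl:accept}
For $x\leq y$, some embedding of $X$ accepts $(x,y)$ if and only if $x\leq\lambda(X)$ and $y\leq y(X)$. In this case, the embedding attaining $y(X)$ does. Also, $y(X)\geq\lambda(X)$.
\end{claimx}
\begin{proof}
No face gets a number below $x$, and decreasing $x$ or $y$ increases no number. This gives the necessity. If $x$ or $y$ is raised to at most $\lambda(X)$, then every number that changes stays at most $\lambda(X)$, so no demand is violated. This gives the rest.
\end{proof}

We compute $y(X)$ bottom-up. Fix an embedding of the skeleton. For each of its faces $f$, let $c_L(f)$ and $c_R(f)$ be the least $a$ for which $f$ is joined to the left and to the right face, where a child $X_i$ can be crossed if $a\geq d(X_i)$. These are bottleneck distances in a planar graph, and are read from a minimum spanning tree. For the pair $(-\infty,y)$, face $f$ gets the number $\min\{c_L(f),\max\{y,c_R(f)\}\}$.

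The demands of the vertices of the skeleton have to be met. In addition, by Claim~\ref{cl:accept}, the two faces at a child $X_i$ must have their smaller number at most $\lambda(X_i)$ and their larger number at most $y(X_i)$; the child is then flipped accordingly. A condition of the form ``$f$ gets at most $a$'' holds for all $y$, for $y\leq a$, or for no $y$. Thus the largest feasible $y$ is found in time linear in the size of the skeleton. For S- and R-nodes we try the at most two embeddings of the skeleton. For P-nodes, define the {\em key} of a child $X_i$ as $\kappa_i=\min\{\lambda(X_i),d(X_i)\}$. If $p$ is the level of the lower pole, then $d(X_i)\leq p$ and $\kappa_i=\min\{\lambda(X_i),p\}$.

\begin{claimx}\label{cl:pnode}
Once the children of a P-node are sorted by key, an order of the children that maximizes $y$ can be found in linear time.
\end{claimx}
\begin{proof}
Write $d_i=d(X_i)$. In a given order, let $L_i$ be the largest $d_j$ to the left of $X_i$, and let $R_i$ be the maximum of $y$ and of the $d_j$ to its right. The two faces at $X_i$ get $\min\{L_i,R_i\}$ and the median of $L_i,R_i,d_i$. If $d_i\leq y(X_i)$, then the condition on the median follows from the condition on the minimum. Otherwise it says that $\max\{L_i,R_i\}\leq y(X_i)$, which does not depend on the order. So it only matters that each child is {\em served from the left}, meaning $L_i\leq\lambda(X_i)$, or {\em from the right}, meaning $R_i\leq\lambda(X_i)$.

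Two children {\em conflict} if $d_i>\kappa_j$ and $d_j>\kappa_i$. They cannot then be served from the same side. Scan the children by increasing key; among equal keys, take first those with $d_i=\kappa_i$. In this order, an earlier child $X_j$ with $d_j>\kappa_i$ conflicts with $X_i$. Append $X_i$ to a left list if all the children in that list have $d_j\leq\kappa_i$. Otherwise, append it to a right list under the same condition. If both attempts fail, then three children conflict pairwise and no order is feasible.

Output the left list followed by the reversed right list. If the right list is empty, then all the children are served for every $y$. Otherwise, let $X_i$ be its first child. All the children are served for $y\leq\kappa_i$. No order does better: $X_i$ conflicts with an earlier child $X_j$, one of the two is served from the right, and $\lambda(X_j)\leq\lambda(X_i)=\kappa_i$ because $\kappa_i<p$.
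\end{proof}

Claims~\ref{cl:accept} and~\ref{cl:pnode} imply Lemma~\ref{le:embed}: the block has the required embedding if and only if the computation reaches the root without rejecting.

\subsection{From a Drained Embedding to a Summary}\label{subse:summary}

We now show that one drained embedding determines the profiles of all the others.

\begin{lemma}\label{le:build}
Given a drained embedding $\cal E$ of an open graph $H$ with at least one stub, we can construct in linear time a summary representing the profiles of all the drained embeddings of $H$. If this summary has a vertex of degree less than $3$, then its floor consists of that vertex alone. Stubs that share a free vertex in $H$ also share one in the summary.
\end{lemma}

Let $\delta=\delta(H)$. If there is only one stub, the summary is a spike of level $\delta$. Otherwise, let $w(\alpha,\beta)$ be the largest bottom of a path between the stubs $\alpha$ and $\beta$, and let $\mu$ be the minimum of $w$.

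We reduce to the case $\mu=\delta$. Suppose that $\mu>\delta$. All the stubs belong to one component $K$ of the subgraph induced by the levels at least $\mu$. Replace the rest of $H$ with a vertex $s$ of level $\delta$, at which all the other edges leaving $K$ end, and give $s$ a new stub $\rho$. In a drained embedding of $H$, these edges lie in one gap of $K$ by (D1) and (D2). Hence we obtain a drained embedding of the new graph, in which $\rho$ splits the only gap of depth $\delta$. The new graph has $\mu=\delta$. We continue with it, and at the end turn $\rho$ into a spike.

\begin{claimx}\label{cl:gap}
In every drained embedding, the gap between consecutive stubs $\alpha$ and $\beta$ has depth $w(\alpha,\beta)$.
\end{claimx}
\begin{proof}
The boundary of the gap joins $\alpha$ and $\beta$, so its depth is at most $w(\alpha,\beta)$. Suppose that it is smaller, and take a cycle through $t$, $\alpha$, and $\beta$ with bottom $w(\alpha,\beta)$. The gap is on one side of the cycle, and all the other stubs are on the other side. By (D1), the latter side has no vertex lower than the cycle. Hence $\mu=w(\alpha,\beta)>\delta$, a contradiction.
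\end{proof}

It thus suffices to describe the possible orders of the stubs. A {\em branch} at a vertex $q$ is either a stub at $q$, or a component of $H-q$ together with its stubs and its edges to $q$. It is {\em live} if it has a stub. A {\em side} at $q$ is a union $A$ of some, but not all, of the live branches at $q$. Let $d(A)$ be the maximum of $w(\alpha,\beta)$ over the stubs $\alpha$ in $A$ and $\beta$ not in $A$. We call $A$ {\em high} if none of its vertices has level less than $d(A)$.

\begin{claimx}\label{cl:mirror}
If the stubs of a high side $A$ are consecutive in a drained embedding, then mirroring $A$ yields a drained embedding.
\end{claimx}
\begin{proof}
Let $d=d(A)$. The other live branches at $q$ lie in one face of $A^+$. Together with $A$, we mirror the non-live branches at $q$ that lie in the other faces of $A^+$. These have no vertex of level less than $d$. Indeed, such a vertex would be separated from the other live branches by a cycle of $A^+$, whose bottom is at least $d$. By (D2) the cycle would contain $t$. By (D1) those branches would have no level below $d$, so $\mu\geq d>\delta$.

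A cycle that stays within the mirrored part and $t$, or within the rest and $t$, separates the same vertices as before. Any other cycle joins a stub of $A$ to another stub, so its bottom is at most $d$. The vertices lower than it are not mirrored and keep their sides.
\end{proof}

This also applies to the original graph if $s$ was introduced. Namely, if a high side contains $s$, then $d=\delta$ and the complementary side is high too. Up to a reflection of everything, we may therefore always mirror a side that avoids $s$. Such a side is a union of branches in the original graph as well, and the last paragraph of the proof holds there.

We now construct a tree $T$. Take the block-cut tree of $H$ with the stubs as leaves, keep the subtree spanned by the stubs, and suppress the nodes of degree $2$. The remaining blocks become rigid vertices, with the circular orders they have in $\cal E$.

Each remaining cut vertex $q$ is replaced with a tree, as follows. For a live branch $W$ at $q$, let $b(W)$ be the largest bottom of a path from $q$ to a stub of $W$. Process the distinct values $b$ of this function in decreasing order, one per round. The {\em items} of a round are the branches with $b(W)=b$ and the {\em bundle} produced by the previous round, if any. An item is {\em pure} if it has no level below $b$. If there are several pure items, join them under a new free vertex. Then add the other items one at a time, each by a new rigid vertex of degree $3$. The result is the new bundle. At the end, suppress the last vertex if it has degree $2$.

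Any side that is a union of pure items of one round is high. Indeed, either this side or its complement consists of branches with $b(W)\leq b$, so that $d\leq b$.

Each end of an edge $e$ of the resulting tree determines a side, which contains the stubs on that end of $e$:
\begin{itemize}
\item at a leaf, it is the stub;
\item at a vertex that comes from a cut vertex $q$, it is the corresponding union of live branches at $q$;
\item at a block, it is the branch containing the block, taken at the vertex where $e$ leaves the block.
\end{itemize}
The two sides of $e$ have the same value $d$. We {\em contract} $e$ if neither of them is high, and give the merged rigid vertex its circular order in $\cal E$. No edge at a leaf or at a free vertex is contracted. This completes the construction of $T$.

\begin{claimx}\label{cl:orders}
The embeddings of $T$ and the drained embeddings of $H$ give the same circular orders of the stubs.
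\end{claimx}
\begin{proof}
Every order of $T$ is obtained from that of $\cal E$ by repeatedly reversing one side of an edge, or a union of consecutive pure items at a free vertex. By Claim~\ref{cl:mirror}, each step can be realized in $H$.

Conversely, take any drained embedding. The stubs of each live branch are consecutive, by planarity. The vertices of a block that lead to stubs lie on one face of the block; as the block is biconnected, their circular order is unique up to reversal.

Next, let $Y$ be a set of branches that was joined at $q$ in the round of $b$. Any two branches in $Y$ give a cycle through $q$ and $t$ with bottom at least $b$. Each live branch outside $Y$ either has a level below $b$, or belongs to an impure bundle, which is consecutive by induction. By (D1), all these branches are on the same side of the cycle. Hence the stubs of $Y$ are consecutive.

It remains to show that the two ends of a contracted edge $e$ cannot be reversed independently. Let $A$ be the side of $e$ at its end $x$, taken at the vertex $q$. Call a vertex {\em low} if its level is less than $d(A)$. Then $A$ has a low vertex, and a path without low vertices from $q$ to a stub. We show that $A$ has stubs $\alpha$ and $\alpha'$, behind different edges of $x$, and two disjoint paths: one from $\alpha$ to $q$ without low vertices, and one from $\alpha'$ to a low vertex.

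If $x$ comes from a cut vertex, then it has degree $3$, and $A=A_1\cup A_2$ accordingly. Say that $A_1$ contains the path without low vertices. If $A_2$ has a low vertex, take $\alpha'$ in the branch of that vertex. Otherwise, exchange $A_1$ and $A_2$.

If $x$ is a block, take the stub of that path and a stub behind another edge of $x$. Let $Z$ consist of $q$ and the low vertices of $A$. No single vertex separates the two stubs from $Z$: the block is biconnected, and $A-q$ is connected and has a low vertex. By Menger's theorem, two disjoint paths join the two stubs to $Z$ and meet $Z$ only at their ends. If they are obtained by augmenting the given path, then one of them ends at $q$, as required.

Define $\beta$ and $\beta'$ in the same way at the other end of $e$. The paths from $\alpha$ and $\beta$ extend to a cycle through $t$ without low vertices. By (D1), $\alpha'$ and $\beta'$ are on the same side of this cycle. This fixes the relative orientation of the ends of $e$.
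\end{proof}

It remains to assign levels to $T$. Let $A$ be a high side, with stubs $\alpha,\alpha'$ in $A$ and $\beta$ not in $A$. Then
\begin{equation}\label{eq:w}
w(\alpha,\alpha')\geq d(A)\geq w(\alpha,\beta),\qquad\mbox{and hence}\qquad w(\alpha,\beta)=w(\alpha',\beta).
\end{equation}

We root $T$ so that, for every edge, the side away from the root is high. Suppose that some edge has two high sides; we choose the edge of $\rho$ if $\rho$ exists. By~(\ref{eq:w}), this edge has $d=\delta$. Subdivide it with a free vertex, which is the root. If the side of another edge that faces the root is high, then it contains two stubs with $w=\delta$; so $d=\delta$, and the other side is high too.

If no edge has two high sides, direct each edge away from its high side. Two edges cannot point away from each other, as each would then have a smaller $d$ than the other. The root is the vertex to which all the edges point. It is rigid, since the side of a free vertex is high for at least one of its edges.

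A corner between two children gets the level $w(\alpha,\beta)$, for stubs $\alpha$ and $\beta$ below these children. By~(\ref{eq:w}), the choice of the stubs does not matter, and by Claim~\ref{cl:gap} the level can be read from $\cal E$. The corners at a vertex that flank the edge to its parent get the least level of its other corners. All the corners of a free vertex get the same level. Indeed, $w=b$ between any two pure items of its round. If the root lies behind one of these items, then the corresponding edge has two high sides, and $w=b=\delta$ between any two children.

By~(\ref{eq:w}), property (S) holds, and in every embedding of $T$ the gap between $\alpha$ and $\beta$ has depth $w(\alpha,\beta)$. If $\rho$ exists, delete it, so that the root becomes a spike. If the root has degree $2$ and a neighbor of level $\delta$, suppress the root. Stubs at a common free vertex are pure items of the first round there, and are treated alike.

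Claims~\ref{cl:gap} and~\ref{cl:orders} now imply Lemma~\ref{le:build}, except for the running time. Weigh each edge of $H$ by the lower level of its ends. Then all the values $b(W)$ and $d(A)$ are obtained by two traversals of a maximum spanning tree, and the lowest levels of the sides by two traversals of the block-cut tree. The bundles at $q$ are nested intervals in $\cal E$, so the values $b(W)$ around $q$ are sorted by merging two monotone sequences.

\subsection{From One Strip to the Next}\label{subse:step}

Let $C$ be an $h$-component with a vertex of level $h$ and at least one stub. Obtain $\widehat C$ from $C$ by replacing each $(h-1)$-component $C'$ with a summary representing $\Pi(C')$. By Lemmata~\ref{le:summary} and~\ref{le:replace}, $\Pi(C)$ is the set of the profiles of the drained embeddings of $\widehat C$. We cannot afford to process all of $\widehat C$, since a stub may survive for many strips. In this section we show that it suffices to process a marked part of it.

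Let $F$ be one of the summaries in $\widehat C$. A stub of $F$ is {\em red} if it ends at level $h$, and {\em white} otherwise. The red stubs that lead to the same component of $\widehat C-F$ form a {\em group}. The {\em reach} of the group is the lowest level in that component. All the groups with reach less than $\delta(F)$ are then united into one {\em deep} group, which takes the least of their reaches. The {\em target} of a group is the maximum of its reach and $\delta(F)$.

Suppose that some edges of $F$ are marked. At a rigid vertex with at least two unmarked edges, each maximal run of consecutive marked edges, together with the corners flanking them, is a {\em sector}. Any other vertex with a marked edge is taken as a whole. The sectors and these whole vertices are the {\em nodes}. Together with the marked edges they form a forest, whose trees are the {\em pieces}. The marking is {\em valid} if, for every $F$:
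\begin{description}
\item[(M1)] every edge that has no white stub on one of its sides is marked;
\item[(M2)] the stubs of each group belong to one piece; and
\item[(M3)] this piece has a corner whose level is at most the target of the group.
\end{description}

\begin{lemma}\label{le:step}
Given a valid marking, the following procedure either finds that $\Pi(C)$ is empty or constructs a summary representing $\Pi(C)$.
\end{lemma}

The {\em local graphs} are the components of the union of the pieces and of the subgraph of $C$ induced by level $h$. They keep the stubs of $C$ at level $h$. The unmarked edges at a whole vertex become stubs too. A sector becomes a rigid vertex with its marked edges, with stubs for the two unmarked edges $e'$ and $e''$ that bound it, and with a {\em dummy} stub between these two. The corners flanking the dummy get the lowest level in the sector. By (M2), a local graph contains at most one piece of each summary.

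We apply Lemmata~\ref{le:embed} and~\ref{le:build} to every local graph, and reject if one of them has no drained embedding. For efficiency, we keep only two of the unmarked edges at a free vertex, and afterwards add the others to the free vertex that these two share. A further stub can always be drawn next to a kept one, and the construction of Section~\ref{subse:summary} treats them alike. We may therefore argue as if all of them were kept.

We then glue the local summaries into a tree $F^*$. An unmarked edge at a whole vertex is attached in place of its stub. For a sector, the stubs $e'$, dummy, $e''$ appear consecutively and in this order in every profile. Hence they are consecutive edges of one vertex of the local summary. The other edges of this vertex, and its corners that do not flank the dummy, replace the sector. A vertex of degree $2$ on the dummy is discarded with it. There is no such vertex on $e'$ or $e''$, because the corner between the other one and the dummy would then be on the floor too. Finally, we reject if $\delta(F^*)>\delta(C)$, and return $F^*$ otherwise.

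To prove Lemma~\ref{le:step}, call the unmarked edges and the sectors {\em joints}. The {\em label} of an unmarked edge $e$ is $\nu(e)$, and the label of a sector is its lowest level. One side of a sector consists of the sector and of everything reached through its marked edges; the other side is the rest. By (M2), each joint splits $\widehat C$ into two sides.

\begin{claimx}\label{cl:joint}
Every joint has a side in $\widehat C$ with no corner of level less than its label.
\end{claimx}
\begin{proof}
The joint has such a side $X$ in its own summary $F$. For an edge, this is (S). For a sector, we use Lemma~\ref{le:summary}: take the rest if the sector contains the down edge of its vertex, and the side of the sector otherwise.

Suppose that the label exceeds $\delta(F)$. A group with stubs in $X$ has its piece in $X$, so by (M3) its reach is at least the label. If the label is $\delta(F)$, take a side that does not contain the deep group.
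\end{proof}

\begin{claimx}\label{cl:local}
A drained embedding of $\widehat C$ induces a drained embedding of every local graph $L$. Conversely, if an embedding of $\widehat C$ is assembled from drained embeddings of the local graphs, then $N_a$ is connected for every $a$.
\end{claimx}
\begin{proof}
By (M1), each unmarked edge that is a stub of $L$ continues to $t$ along a path of its summary. These paths are disjoint, so we get an embedding of $L$. Each face of $\widehat C^+$ lies in a face of $L^+$, where the two gaps at a dummy are counted as one.

Follow a walk in the graph $N_a$ of $\widehat C$, starting at a corner of $L$. It can pass from one face of $L^+$ to another in two ways. It may pass through a vertex of $L$, which is also possible in $L$; for a sector, recall that the dummy corners have its lowest level. Or it may cross the path that continues an unmarked edge $e$. Then both sides of $e$ have a corner of level at most $a$, so $\nu(e)\leq a$ by Claim~\ref{cl:joint}, and the stub $e$ can be crossed at its end in $L$. Thus the graph $N_a$ of $L$ is connected. For $a=\delta(L)$, a walk that reaches a gap of $\widehat C$ shows that some gap of $L$ has depth $\delta(L)$.

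For the converse, the corners of level at most $a$ within one local graph are connected without using the dummies, which are dead ends. So are those of a single vertex. These parts are arranged as a tree along the joints. By Claim~\ref{cl:joint}, a joint with such corners on both sides has label at most $a$, so $N_a$ connects across it.
\end{proof}

\begin{claimx}\label{cl:glue}
The tree $F^*$ is a summary.
\end{claimx}
\begin{proof}
In a local graph, every path starting with the stub of an unmarked edge $e$ has bottom at most $\nu(e)$. Hence the corners flanking $e$ in $F^*$ have level at most the old value of $\nu(e)$. Gluing does not lower the lowest level on either side of $e$, so (S) holds for $e$ by Claim~\ref{cl:joint}.

Let $f$ be a new edge, and $X$ its high side in its local summary. If no corner of level less than $\nu(f)$ is glued behind the stubs of $X$, then (S) holds for $f$. Otherwise, consider a joint behind which such a corner lies. Side $X$ has a corner of level at most the label of this joint, so the label is at least $\nu(f)$. By Claim~\ref{cl:joint}, the near side of the joint has no corner below the label. Hence the other side of $f$ is high in $F^*$.

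The old spikes are removed, by (M1). Suppose that two local graphs $L$ and $L'$ produce spikes, with $\delta(L)\geq\delta(L')$. By Claim~\ref{cl:joint}, the joint leading from $L$ towards $L'$ has label at most $\delta(L)$. By (M1), $L$ has at least two stubs. Hence $\mu=\delta(L)$ in $L$, and $L$ produces no spike.
\end{proof}

Claims~\ref{cl:local} and~\ref{cl:glue} imply Lemma~\ref{le:step}, as follows. Every drained embedding of $\widehat C$ is assembled from drained embeddings of the local graphs. The gaps of such an assembled embedding are concatenations of local gaps and of old corners. Hence the assembled embeddings have exactly the profiles of the embeddings of $F^*$. In all of them the graphs $N_a$ are connected, and the least depth of a gap is $\delta(F^*)$. So all of them are drained if $\delta(F^*)=\delta(C)$, and none is otherwise.

\subsection{From Red Stubs to a Valid Marking}\label{subse:mark}

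In this section we show how to find valid markings quickly. Let $r_h$ be the number of the vertices of level $h$ plus the number of their incident edges, so that $\sum_h r_h=O(n)$. Let $m_h$ be the number of the edges marked for strip $h$.

\begin{lemma}\label{le:mark}
If $G$ has a good embedding, then valid markings for all the strips can be computed in $O(n)$ total time, and $\sum_h m_h=O(n)$.
\end{lemma}

We first describe the data structure. A free vertex has a list of its edges, and these edges point to it. As in~\cite{bl,hm}, a rigid vertex is only an unoriented circular list of edges and corners; an edge has no pointer to a rigid end. Thus, gluing takes time proportional to the size of the local graphs. Each summary stores its spike and the number of its corners of lowest level, counting a free vertex once. Edges carry two directions.

The {\em exit direction} is defined as follows. Weigh each edge of $G$ by the higher level of its ends, take a minimum spanning tree $\tau$, and root it at a vertex of level $k$. Each $h$-component spans a subtree of $\tau$. For $h<k$, its {\em exit} is the stub by which $\tau$ leaves it towards the root. All the edges of its summary are directed towards the exit. When components merge, the path of $\tau$ from an old exit to the new one does not reenter the old component. Hence unmarked edges keep their exit directions. The new edges of a local summary are directed towards the place where the way to the exit leaves it.

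The {\em down direction} points to the floor, and is stored for the edges outside the floor. Unmarked edges keep it, and new edges get it from their local summary and its joints. If $\delta(F)>\delta(C)$, then the floor edges of $F$ must also be directed, namely towards the piece of the deep group. For this purpose, each rigid floor vertex keeps its corners of level $\delta(F)$ in a second circular list. By (M3), that piece contains such a corner. From there we traverse the floor using these lists, which are then discarded. A corner is traversed in this way at most once, since afterwards it is no longer of lowest level. The lists can be updated while gluing: by the proof of Claim~\ref{cl:joint}, a sector of a vertex that stays on the floor acquires corners of lowest level only if it already had one.

Union-find along $\tau$ gives, in advance, the $(h-1)$-component of each red stub and its lowest level. One radix sort then provides, for every $h$, the sorted list $D_h$ of the values $\delta(F)$ of the summaries with red stubs. The groups and their reaches are read in $O(r_h)$ time from the block-cut tree of the graph obtained from $\widehat C$ by contracting each summary and dropping the white stubs.

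\begin{claimx}\label{cl:feasible}
Consider a drained embedding of $\widehat C$ and a summary $F$ in it.
\begin{itemize}
\item[(i)] In the circular order of the stubs of $F$, no group alternates with another group or with the white stubs.
\item[(ii)] Suppose that (M1) and (M2) hold. If all the corners of a sector are higher than the target of a group in its piece, then the vertex of the sector has a down edge, which either belongs to the sector or bounds it.
\end{itemize}
\end{claimx}
\begin{proof}
An alternation gives either a crossing in $\widehat C^+$ or, if it involves the deep group, a cycle with bottom at least $\delta(F)$ that separates two vertices of level less than $\delta(F)$. This proves (i).

If (ii) fails, then both bounding edges lead into their high sides, and by (M1) on to white stubs. With $t$ and the part of the rim along the sector, we get a cycle whose bottom exceeds the target. It separates the floor of $F$ from a vertex whose level is the reach of the group, against (D1).
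\end{proof}

The marking is computed in three steps.

{\em Step 1} marks the edges required by (M1), which we call {\em dead}. They are found by pruning $F$, starting from the red stubs and the spike. If all the edges are dead, we are done. Otherwise, the other edges form a tree $F'$. The dead subtrees hang from {\em sites}, which are free vertices of $F'$ or corners of rigid vertices of $F'$.

{\em Step 2} marks the {\em span} of each group, that is, the smallest subtree containing its stubs. By Claim~\ref{cl:feasible}(i), the edges of a span at a rigid vertex form a single run in $F'$. Hence (M2) holds afterwards; we verify this, and reject otherwise. Spans may overlap heavily, so we cannot trace them one by one. Their computation is described after Claim~\ref{cl:potential}.

{\em Step 3} establishes (M3). Process the pieces by increasing least target of their groups; the order is given by $D_h$. While the current piece has no corner of level at most this target, take its node closest to the floor. If this node is a sector that is not bounded by a down edge, reject, by Claim~\ref{cl:feasible}(ii). Otherwise, mark the down edge of its vertex. If this joins a piece that was processed earlier, stop, since that piece satisfies a target that is at least as low. If it joins an unprocessed piece, absorb it and continue from its node closest to the floor, computed beforehand. We call the edges marked for one piece a {\em walk}. The step takes $O(r_h+m_h)$ time.

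We bound the number of marked edges with the potential of Hsu and McConnell~\cite{hm}. Let $\Phi$ be the number of rigid vertices plus the sum of $\deg(x)-1$ over the free vertices $x$, taken over all the current summaries.

\begin{claimx}\label{cl:potential}
If $G$ has a good embedding, then adding strip $h$ changes $\Phi$ by at most $O(r_h)-m_h$.
\end{claimx}
\begin{proof}
Call a node {\em special} if it contains a site, if a walk ends there, or if it does not have exactly two marked edges. There are $O(r_h)$ sites and walks, so the forest of the pieces has $O(r_h)$ leaves and $O(r_h)$ special nodes. The other nodes, at least $m_h-O(r_h)$ in number, form $O(r_h)$ paths, which we call {\em chains}. A chain either consists of dead edges and vertices of degree $2$, or lies within one span, or lies within one walk.

In the last two cases, all the unmarked edges along the chain are on the same side of it in every drained embedding. Otherwise, two of them would continue to white stubs and close a cycle through $t$ that separates the two ends of the chain. For a span, this contradicts Claim~\ref{cl:feasible}(i). For a walk, the bottom of the cycle exceeds the target, and the cycle separates the floor from a vertex whose level is the reach of the group, against (D1).

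By the proof of Lemma~\ref{le:step}, every drained embedding of a local graph extends to one of $\widehat C$. Hence, in every local profile, the stubs along a chain are consecutive and appear in the order of the chain. So, apart from $O(1)$ stubs per chain, they hang from a single rigid vertex of the local summary, either directly or through the free vertex that carries the unmarked edges of one node. The local graphs have only $O(r_h)$ other stubs, not counting the omitted edges at free vertices, whose contribution to $\Phi$ does not change. Thus, apart from the free vertices just mentioned, the local summaries add $O(r_h)$ to $\Phi$.

On the other hand, each node of a chain decreases $\Phi$ by at least $1$. A free vertex either disappears, or loses two edges and gains one. A rigid vertex either disappears, or is merged with another rigid vertex.
\end{proof}

We now describe Step 2. It contracts the spans as it finds them, so that no span is traced twice. It ignores the levels, and all its changes to $F$ are logged and undone at the end. First, put groups that share a site into the same {\em class}, transitively. While there is an unprocessed class, start from it and grow a subtree by alternating two operations:
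\begin{enumerate}
\item extend the subtree so that it spans all the sites of the classes collected so far;
\item collect every class that has a site at a free vertex of the subtree, or at a corner flanking one of its edges.
\end{enumerate}
The subtree is always a union of spans, and uses a single run at each rigid vertex.

The first operation is the bubbling procedure of Booth and Lueker~\cite{bl}. Searches start from the new sites and from the current subtree. They advance in turn, one edge at a time, along the exit directions. A search ends when it meets another one. At a rigid vertex, it waits until its run reaches the outgoing edge. We stop when all the searches have met. Because of the single runs, at most one search overshoots the required subtree, and only while another one is still advancing within it. The excess is removed. Hence the cost is proportional to the number of new sites and new edges.

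When no further class is collected, the subtree and the dead subtrees at its sites form a piece. Join the stubs of each of its groups to a new vertex, and set all the levels to $0$. Replace this local graph with its summary as in Section~\ref{subse:step}. With equal levels, every embedding is drained and no sorting is needed. The order of Claim~\ref{cl:feasible}(i) shows that the local graph has an embedding. Its restriction to the remaining stubs is an order of the new tree, so the process can continue. An edge of $F$ survives, and separates the same remaining stubs, until it is included in a piece. Thus the edges of $F'$ that are ever included are exactly those in the spans.

The proof of Claim~\ref{cl:potential} applies to each of these replacements. Hence Step 2 takes time proportional to $r_h$ plus the total decrease of $\Phi$ during the step. This decrease is $O(m_h)$, since a vertex of $F$ without marked edges survives, and the unmarked edges of a free vertex stay together.

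The three steps therefore take $O(r_h+m_h)$ time. Since $\Phi$ starts at $0$ and is never negative, Claim~\ref{cl:potential} gives $\sum_h m_h=O(n)$. This proves Lemma~\ref{le:mark}.

\subsection{Testing Strip Planarity for General Instances}\label{subse:final}

It remains to account for the sorting in Lemma~\ref{le:embed}.

\begin{claimx}\label{cl:keys}
At each P-node arising from a local graph of strip $h$, all but $O(1)$ keys either equal the level $p$ of the lower pole or belong to $D_h$.
\end{claimx}
\begin{proof}
If a pole belongs to a wheel, then there are $O(1)$ children, as the wheel is triconnected and each port has only one outer edge. If a pole is $s$, then all the keys equal $p$. So assume that neither holds; then $p\leq h$. Disregard the child, if any, that has as an inner vertex the vertex $q$ of the block closest to $t$. A key less than $p$ is then the lowest level in a child and in the blocks below its inner vertices. It is attained in some piece $Q$.

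Suppose that $Q$ contains a pole. By Lemma~\ref{le:summary}, all the edges of $Q$ at this pole, except possibly its down edge, lead only to levels at least $p$. Hence there are at most two such children.

Otherwise, $Q$ lies entirely within the child and the blocks below it, and the key is the lowest level in $Q$. If a local graph has pieces of $F_1$ and $F_2$ with $\delta(F_1)\geq\delta(F_2)$, then the former has a group with target $\delta(F_1)$. By (M3), its lowest level is $\delta(F_1)$. So the lowest level of every piece of the local graph, except at most one, belongs to $D_h$.
\end{proof}

We are now ready for our main result.

\begin{theorem}\label{th:main}
Strip planarity can be tested in $O(n)$ time for every instance $(G,\gamma)$ with $n$ vertices, proper or not, and without a prescribed embedding.
\end{theorem}
\begin{proof}
For $h=1,\dots,k-1$, compute a valid marking and update the summaries by Lemma~\ref{le:step}. The condition $\delta(F^*)=\delta(C)$ is tested with the stored numbers of corners of lowest level. For $h=k$ there are no white stubs, and we apply Lemma~\ref{le:embed} to the whole graph $\widehat G$. It has a drained embedding if and only if $G$ has a good embedding. By Lemma~\ref{le:good}, this holds if and only if $(G,\gamma)$ is strip planar.

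Suppose that the instance is strip planar. The local graphs of strip $h$ have total size $O(r_h+m_h)$. By Claim~\ref{cl:keys}, one bucket sort over $D_h$ sorts the children of all their P-nodes in $O(r_h+m_h)$ time; the keys equal to $p$ go last, and the $O(1)$ exceptions per P-node are inserted by a scan. By Lemmata~\ref{le:embed}, \ref{le:build}, and~\ref{le:mark}, the algorithm accepts within $cn$ steps, for an absolute constant $c$.

On an arbitrary instance, we reject if some operation fails or if $cn$ steps are exceeded. Every marking that is used is valid: (M1) and (M3) hold by construction, and (M2) is verified. Hence, by Lemma~\ref{le:step}, a negative instance is never accepted.
\end{proof}

\begin{corollary}\label{co:fixed}
Strip planarity can be tested in $O(n)$ time for connected graphs with a prescribed combinatorial or plane embedding.
\end{corollary}
\begin{proof}
Replace each vertex of degree $d\geq 1$ with a wheel that has $3d$ rim vertices, all of whose vertices have the level of the replaced vertex. Replace each edge with three disjoint edges between consecutive rim vertices, following the given embedding. The new graph is triconnected, so it has a unique embedding up to reflection. Contracting the wheels and merging parallel edges does not affect the conditions of Definition~\ref{de:drained} in any $h$-component. Hence this embedding is good if and only if the given one is, and Theorem~\ref{th:main} decides this. If the outer face is prescribed, we also check the condition of Lemma~\ref{le:good}.
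\end{proof}

\section{Conclusions}\label{se:conclusions}

We have shown that strip planarity, like planarity and level planarity, can be tested in linear time, with no restriction on the embedding or on the spans of the edges.

Our algorithm solves the decision problem. The passage from a good embedding to a drawing relies on the theorem of~\cite{fulek}, and we claim no linear bound for it. It would be interesting to construct a strip planar drawing in linear time as well.

The main remaining question is whether the $O(n\log n)$ bound of Akitaya, Fulek, and T\'oth~\cite{aft} for weak embeddings can also be reduced to $O(n)$ when the host graph is not a path. Our sweep depends on the linear order of the strips, and does not apply as it stands when the host graph is a cycle or a tree.

\end{document}
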